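\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Integrated empirical measures and goodness-of-fit statistics:\\
a short proof of the explicit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang and Kuriki used $m$-fold integrated empirical measures to extend the Anderson-Darling, Watson and Cram\'er-von Mises statistics. They determined the Karhunen-Lo\`eve expansions, covariance kernels and moment generating functions of the null limits. We give a short, self-contained proof of these results for all three families and all $m\ge1$. In the Anderson-Darling case, one Laurent polynomial yields both the eigenfunctions and a uniform bound on them, so that for $m\ge2$ the Karhunen-Lo\`eve series converges by Weierstrass's test. The covariance kernel is identified by counting the zeros of a polynomial, and the moment generating function is read off Euler's product for the cosine. No differential equation and no spectral theorem is needed.
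\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope and summary}

The null limit of a quadratic goodness-of-fit statistic is a weighted sum of chi-square variables whose weights are seldom known. Hwang and Kuriki (2024), cited below as HK, constructed three infinite families in which they are known exactly. The purpose of this paper is to simplify the proof.

\paragraph{Three families of statistics.}
Let $X_1,\dots,X_N$ be independent and uniform on $[0,1]$. Let $W$ be a Wiener process, and let $B(x)=W(x)-xW(1)$. A \emph{template} is a function $\kappa(t;x)$ on $[0,1]^2$ that is square integrable in $t$, with $\int_0^1\kappa(t;x)\dd t=0$. It defines an empirical process, a Gaussian process and their common covariance kernel,
\[
Z_N(x)=\frac1{\sqrt N}\sum_{1\le i\le N}\kappa(X_i;x),\quad
Z(x)=\int_0^1\kappa(t;x)\dd W(t),\quad
K(x,y)=\int_0^1\kappa(t;x)\kappa(t;y)\dd t .
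\]
The statistic and its limit are $T_N=\|Z_N\|^2$ and $T=\|Z\|^2$, with the norm of $L^2[0,1]$. The template
\[
\tau_1(t;x)=\Ind_{\{t\le x\}}-x
\]
gives $Z=B$ and the Cram\'er-von Mises statistic. Dividing it by $\sqrt{x(1-x)}$ gives the statistic of Anderson and Darling (1952), and centering it in $x$ gives that of Watson (1961). HK integrate $m-1$ more times in $x$, with corrections recalled in Secs.~\ref{sec:ad}--\ref{sec:cvm}. This produces the generalized statistics GCvM, GAD and GW, whose limits they denote by $\omega^{[m]}$, $A^{[m]}$ and $U^{[m]}$.

\paragraph{Explicit Karhunen-Lo\`eve expansions.}
The main result of HK consists of the Karhunen-Lo\`eve (KL) expansion and its companions,
\begin{equation}\label{main}
Z(x)=\sum_{k\ge1}\frac{f_k(x)}{\sqrt{\lambda_k}}\,\xi_k,\qquad
K(x,y)=\sum_{k\ge1}\frac{f_k(x)f_k(y)}{\lambda_k},\qquad
T=\sum_{k\ge1}\frac{\xi_k^2}{\lambda_k},
\end{equation}
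together with closed forms for $K$ and for the moment generating function (MGF) of $T$. Here the $\xi_k$ are independent $N(0,1)$ variables, the $f_k$ are orthonormal, and the first two series converge uniformly. Table~\ref{tab} lists the three cases.

\begin{table}[h]
\centering
\caption{\emph{The three families, and where their properties are proved.}}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
 & GAD & GW & GCvM\\ \hline
$\lambda_k$ & $k(k+1)\cdots(k+2m-1)$ & $(2\pi\lceil k/2\rceil)^{2m}$ & $(\pi k)^{2m}$\\
$f_k$ & associated Legendre & trigonometric & trigonometric\\
$K$ & incomplete beta & Bernoulli polynomial & Bernoulli polynomials\\
Theorems in HK & 2.2, 2.3, 2.4 & 3.1, 3.2, 3.4 & 4.1, 4.2, 4.4\\
Theorems here & \ref{thm:cov}, \ref{thm:KL}, \ref{thm:mgf} & \ref{thm:w} & \ref{thm:cvm}
\end{tabular}
\end{table}

\paragraph{Contributions of this paper.}
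The GAD family is the hard case. HK first obtain \eqref{main} heuristically, by expanding the template in Legendre polynomials. Their proof rests on a differential equation of order $2m$, an evaluation of $K$ through double sums and the imaginary error function, and a verification of the eigenequation. It ends with Mercer's theorem, the Kac-Siegert theorem and a general theorem on uniform convergence of Gaussian series. We replace this as follows.
\begin{itemize}
\item The terms of the heuristic series are $O(k^{1/2-m})|\xi_k|$, uniformly in $x$ (Lemma~\ref{lm:leg}). For $m\ge2$ this estimate turns the heuristic into a proof, and the convergence is even absolute. The eigenequation becomes a consequence, and the closed form of $K$ is not used.
\item The closed form of $K$ comes from splitting a beta integral. The difference between the two sides is a polynomial of degree less than $2m$ with $2m$ zeros.
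\item The MGF comes from Euler's product directly, without Gamma functions.
\item The same proof of \eqref{main} covers GW and GCvM. Their kernels are then Fourier series that can be summed at sight, so the bivariate generating functions of HK are not needed.
\end{itemize}
We use no result of HK. Their finite-sample formulas and power studies are not discussed here.

\paragraph{Organization of the paper.}
Sec.~\ref{sec:ad} treats the GAD statistics. Secs.~\ref{sec:w} and \ref{sec:cvm} carry the argument over to GW and GCvM. The classical case $m=1$ needs one further fact about the Brownian bridge, which is proved in the Appendix.

\subsection{A brief review of related literature}

\paragraph{Orthogonal expansions.}
The GAD statistics go back to Kuriki and Hwang (2013), and the idea of expanding the template is due to HK. For $m=1$, related decompositions appear in Durbin and Knott (1972). Expansions of the Brownian bridge in integrated Legendre polynomials are studied by Foster, Lyons and Oberhauser (2020) and by Habermann (2021). The ingredients of Lemma~\ref{lm:leg} are classical: Jacobi's relation between the Legendre functions of orders $m$ and $-m$, and Laplace's integral; see Whittaker and Watson (1927, Ch.~XV). Lemma~\ref{lm:IN} is a case of the theorem of It\^o and Nisio (1968), and the martingale approach to such results goes back to Walsh (1967).

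\paragraph{Green functions.}
Without its weight, the GAD process is integrated Brownian motion conditioned to vanish at $1$ together with its derivatives. Lachal (2011) shows that its covariance is the Green function of $(-1)^m\mathrm d^{2m}/\mathrm dx^{2m}$ with clamped ends, and expresses it through Hermite interpolation; see also Raket (2026). Theorem~\ref{thm:cov} is therefore equivalent to the one-dimensional case of the formula of Boggio (1905), and our proof uses the familiar uniqueness of two-point Hermite interpolation. The integrated and centered bridges of Sec.~\ref{sec:w} were studied through boundary-value problems by Nazarov (2009). None of these results is assumed below.

\section{The generalized Anderson-Darling statistics}\label{sec:ad}

Throughout, $m\ge1$ is fixed and $w=w(x)=x(1-x)$.

\subsection{Legendre polynomials and the template functions}

The Legendre polynomials
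\[
P_n(x)=\frac{\sqrt{2n+1}}{n!}\,\frac{\mathrm d^n}{\mathrm dx^n}(x^2-x)^n\qquad(n\ge0)
\]
form an orthonormal basis of $L^2[0,1]$. Write $P_n^{(m)}$ for the $m$-th derivative, and put
\begin{align}
P_n^{(-m)}(x)&=\int_0^x\frac{(x-t)^{m-1}}{(m-1)!}\,P_n(t)\dd t,\nonumber\\
\tau_m(t;x)&=\frac{(x-t)^{m-1}}{(m-1)!}\,\Ind_{\{t\le x\}}-\sum_{0\le n<m}P_n^{(-m)}(x)P_n(t).\label{tau}
\end{align}
The GAD template is $\kappa(t;x)=w^{-m/2}\tau_m(t;x)$ for $0<x<1$, and $0$ for $x\in\{0,1\}$.

The numbers $P_n^{(-m)}(x)$ are the Legendre coefficients of the first term of \eqref{tau}. Hence $\tau_m(\cdot\,;x)$ is orthogonal to all polynomials of degree less than $m$, and
\begin{equation}\label{tau-exp}
\tau_m(t;x)=\sum_{n\ge m}P_n^{(-m)}(x)P_n(t)\qquad\text{in }L^2(\mathrm dt).
\end{equation}
For $k\ge1$, let $n=k+m-1$ and define
\[
\phi_k=P_n,\qquad
\lambda_k=\frac{(n+m)!}{(n-m)!}=k(k+1)\cdots(k+2m-1),\qquad
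f_k=\frac{(-1)^m}{\sqrt{\lambda_k}}\,w^{m/2}P_n^{(m)} .
\]

\begin{lm}\label{lm:leg}
The functions $f_k$ are orthonormal in $L^2[0,1]$. For $0<x<1$,
\begin{equation}\label{key}
\frac{P_n^{(-m)}(x)}{w^{m/2}}=\frac{f_k(x)}{\sqrt{\lambda_k}}
\qquad\text{and}\qquad
\frac{|f_k(x)|}{\sqrt{\lambda_k}}\le\frac{\sqrt{2k+2m-1}}{k(k+1)\cdots(k+m-1)}.
\end{equation}
\end{lm}

\begin{proof}
Since $(x^2-x)^n$ has zeros of order $n$ at $0$ and $1$, the polynomial $P_n^{(-m)}$ is obtained by differentiating only $n-m$ times in the definition of $P_n$. In particular, it has zeros of order $m$ at both ends. Now
\[
(x+h)^2-(x+h)=hL(h),\qquad\text{where}\quad L(h)=2x-1+h-\frac wh .
\]
Let $c_j$ be the coefficient of $h^j$ in $L(h)^n$. Taylor's formula gives
\[
P_n^{(\pm m)}(x)=\sqrt{2n+1}\,\frac{(n\pm m)!}{n!}\,c_{\pm m}.
\]
The symmetry $L(-w/h)=L(h)$ gives $c_{-m}=(-w)^mc_m$, which is the identity in \eqref{key}. On the circle $|h|=\sqrt w$ we have $w/h=\bar h$, so
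\[
|L(h)|^2=(2x-1)^2+4(\operatorname{Im}h)^2\le(2x-1)^2+4w=1 .
\]
Cauchy's estimate then gives $|c_{-m}|\le w^{m/2}$, which is the inequality in \eqref{key}.

Finally, let $n'=l+m-1$. Use \eqref{key} for $f_k$ and the definition for $f_l$, and integrate by parts $m$ times:
\[
\int_0^1f_kf_l=(-1)^m\sqrt{\frac{\lambda_k}{\lambda_l}}\int_0^1P_n^{(-m)}P_{n'}^{(m)}
=\sqrt{\frac{\lambda_k}{\lambda_l}}\int_0^1P_nP_{n'}=\Ind_{\{k=l\}}.\qedhere
\]
\end{proof}

\subsection{The covariance kernel}

\begin{thm}\label{thm:cov}
For $0<x,y<1$, let $a=x(1-y)$ and $b=y(1-x)$. Then
\begin{equation}\label{cov}
K(x,y)=\frac1{(m-1)!^2\,(ab)^{m/2}}\int_0^{a\wedge b}(a-u)^{m-1}(b-u)^{m-1}\dd u .
\end{equation}
\end{thm}

Note that $b-a=y-x$. Substituting $u=a\wedge b-v$ and expanding $(v+|x-y|)^{m-1}$ gives the form stated in HK:
\[
K(x,y)=\frac1{(m-1)!^2}\sum_{0\le j<m}\frac1{m+j}\binom{m-1}{j}
\frac{(x\wedge y-xy)^{m/2+j}\,|x-y|^{m-1-j}}{(x\vee y-xy)^{m/2}} .
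\]

\begin{proof}
Fix $y$. Since $ab=w(x)w(y)$, we must show that the functions
\[
C(x)=\int_0^1\tau_m(t;x)\tau_m(t;y)\dd t
\quad\text{and}\quad
G(x)=\int_0^{a\wedge b}\frac{(a-u)^{m-1}(b-u)^{m-1}}{(m-1)!^2}\dd u
\]
coincide. We check that each of them
\begin{itemize}
\item[(a)] is $O(x^m)$ as $x\to0$ and $O((1-x)^m)$ as $x\to1$;
\item[(b)] equals $(-1)^m\dfrac{(y-x)^{2m-1}}{(2m-1)!}\Ind_{\{x\le y\}}$ plus a polynomial in $x$ of degree less than $2m$.
\end{itemize}
Then $C-G$ is a polynomial of degree less than $2m$ with $m$-fold zeros at $0$ and $1$, so it vanishes.

As $\tau_m(\cdot\,;y)$ is orthogonal to the polynomials of degree less than $m$,
\[
C(x)=\int_0^x\frac{(x-t)^{m-1}}{(m-1)!}\,\tau_m(t;y)\dd t
=-\int_x^1\frac{(x-t)^{m-1}}{(m-1)!}\,\tau_m(t;y)\dd t .
\]
This gives (a), since $\tau_m(\cdot\,;y)$ is bounded. It also shows that $C$ is an $m$-fold primitive of $\tau_m(\cdot\,;y)$, so (b) follows from \eqref{tau}.

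For $G$, property (a) holds because $0\le G\le(a\wedge b)^m$. With upper limit $b$, the integral defining $G$ is a form of degree $2m-1$ in $(a,b)$, hence a polynomial in $x$ of degree less than $2m$. This polynomial equals $G$ when $x\ge y$. When $x<y$, we must subtract from it the beta integral
\[
\int_a^b\frac{(a-u)^{m-1}(b-u)^{m-1}}{(m-1)!^2}\dd u=(-1)^{m-1}\frac{(y-x)^{2m-1}}{(2m-1)!}.
\]
This proves (b).
\end{proof}

\subsection{Eigenfunction expansions and KL expansions}

By \eqref{tau-exp} and Lemma~\ref{lm:leg}, for every $x\in[0,1]$,
\begin{equation}\label{svd}
\kappa(t;x)=\sum_{k\ge1}\frac{f_k(x)}{\sqrt{\lambda_k}}\,\phi_k(t)\qquad\text{in }L^2(\mathrm dt).
\end{equation}
Both $(f_k)$ and $(\phi_k)$ are orthonormal systems of continuous functions, and the $\phi_k$ have mean zero. Moreover $\lambda_k\ge1$, $\sum_k1/\lambda_k<\infty$, and
\begin{equation}\label{M}
M_k:=\max_{0\le x\le1}\frac{|f_k(x)|}{\sqrt{\lambda_k}}=O(k^{1/2-m}).
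\end{equation}
For $m\ge2$, the next proof uses nothing else about the template. Let $\xi_k=\int_0^1\phi_k\dd W$; these variables are independent and $N(0,1)$.

\begin{thm}\label{thm:KL}
Let $J=[0,1]$ if $m\ge2$, and let $J=[\varepsilon,1-\varepsilon]$, with any $0<\varepsilon<\frac12$, if $m=1$.
\begin{itemize}
\item[\rm(i)] With probability $1$, the first series in \eqref{main} converges uniformly on $J$ to the continuous version of $Z$. For $m\ge2$ it also converges absolutely.
\item[\rm(ii)] The second series in \eqref{main} converges to $K$ uniformly on $J\times J$. The nonzero eigenvalues of $K$ are the $1/\lambda_k$, with eigenfunctions $f_k$.
\item[\rm(iii)] The third identity in \eqref{main} holds with probability $1$. As $N\to\infty$, we have $Z_N\to Z$ in distribution in $L^2[0,1]$, and hence $T_N\to T$ in distribution.
\end{itemize}
\end{thm}

\begin{proof}
The maps $g\mapsto\int_0^1g\dd W$ and $g\mapsto N^{-1/2}\sum_ig(X_i)$ preserve inner products of mean-zero functions. Apply them to \eqref{svd}, and write $\xi_{N,k}=N^{-1/2}\sum_i\phi_k(X_i)$. For each fixed $x$ we get, in mean square,
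\begin{equation}\label{ms}
Z(x)=\sum_{k\ge1}\frac{f_k(x)}{\sqrt{\lambda_k}}\,\xi_k,\qquad
Z_N(x)=\sum_{k\ge1}\frac{f_k(x)}{\sqrt{\lambda_k}}\,\xi_{N,k}.
\end{equation}
By Parseval's identity, the second series in \eqref{main} converges to $K(x,y)$ at every point.

(i) If $m\ge2$, then $\sum_kM_k<\infty$ by \eqref{M}. So $\sum_kM_k|\xi_k|$ has finite mean and is finite with probability $1$. By Weierstrass's test, the KL series converges absolutely and uniformly on $[0,1]$. Its sum is continuous, and it is a version of $Z$ by \eqref{ms}. If $m=1$, then $Z=B/\sqrt w$, and it suffices to divide the series of Lemma~\ref{lm:IN} by $\sqrt w$.

(ii) If $m\ge2$, then $\sum_kM_k^2<\infty$ and Weierstrass's test applies again. If $m=1$, the diagonal series has nonnegative continuous terms and sum $K(x,x)=1$ on $J$. It converges uniformly by Dini's theorem, and the Cauchy-Schwarz inequality extends this to $J\times J$.

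For fixed $x$ we have $\sum_kf_k(x)^2/\lambda_k^2\le K(x,x)<\infty$. So the series for $K(x,\cdot)$ also converges in $L^2[0,1]$, and
\[
\int_0^1K(x,y)g(y)\dd y=\sum_{k\ge1}\frac{f_k(x)}{\lambda_k}\int_0^1f_k(y)g(y)\dd y\qquad(g\in L^2[0,1]).
\]
This identifies the eigenvalues and eigenfunctions.

(iii) Let $S_r$ and $S_{N,r}$ be the $r$-th partial sums in \eqref{ms}. By Fubini's theorem,
\[
\E\|Z-S_r\|^2=\E\|Z_N-S_{N,r}\|^2=\sum_{k>r}\frac1{\lambda_k}=:\delta_r\to0 .
\]
Thus $\|S_r\|^2=\sum_{k\le r}\xi_k^2/\lambda_k$ tends to $T$ in probability. Being increasing in $r$, it does so with probability $1$.

For fixed $r$, the central limit theorem gives $(\xi_{N,k})_{k\le r}\to(\xi_k)_{k\le r}$ in distribution. Hence every bounded $1$-Lipschitz function $H$ on $L^2[0,1]$ satisfies
\[
\limsup_{N\to\infty}\,|\E H(Z_N)-\E H(Z)|\le2\sqrt{\delta_r}.
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

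\subsection{The MGF of the limit law}

Define the entire function
\[
\Delta(s)=\prod_{k\ge1}\Bigl(1-\frac{2s}{\lambda_k}\Bigr).
\]
The series for $T$ has independent terms, and $\E e^{s\xi_k^2}=(1-2s)^{-1/2}$ for $\operatorname{Re}s<\frac12$. Monotone convergence for real $s$, followed by dominated convergence, gives
\begin{equation}\label{mgf}
\E e^{sT}=\Delta(s)^{-1/2}\qquad(\operatorname{Re}s<\lambda_1/2),
\end{equation}
with the branch that equals $1$ at $s=0$. It remains to evaluate $\Delta$.

\begin{thm}\label{thm:mgf}
Let $p(z)=\prod_{0\le j<m}\bigl(z-(j+\frac12)^2\bigr)$, and let $\eta_0,\dots,\eta_{m-1}$ be the zeros of $p(z)-2s$. For every complex $s\ne0$,
\[
\Delta(s)=\frac{1!\,2!\cdots(2m-1)!}{(-2\pi s)^m}\prod_{0\le j<m}\cos\bigl(\pi\sqrt{\eta_j}\bigr).
\]
\end{thm}

\begin{proof}
Put $z_n=(n+\frac12)^2$, so that $z_n-z_j=(n-j)(n+j+1)$. Then $p(z_n)=0$ for $0\le n<m$, and $p(z_n)=\lambda_k$ for $n=k+m-1$. Euler's product $\cos(\pi\sqrt\eta)=\prod_{n\ge0}(1-\eta/z_n)$ yields
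\[
\prod_{0\le j<m}\cos\bigl(\pi\sqrt{\eta_j}\bigr)=\prod_{n\ge0}\frac{p(z_n)-2s}{z_n^m}=c\,s^m\Delta(s),
\]
where $c$ does not depend on $s$. The last step is legitimate because $p(z_n)/z_n^m=1+O(n^{-2})$.

To find $c$, let $s\to0$ and label the zeros so that $\eta_j\to z_j$. Then $\eta_j-z_j\sim2s/p'(z_j)$, and
\[
p'(z_j)=(-1)^{m-1-j}\,\frac{(m-1-j)!\,(m+j)!}{2j+1},\qquad
\frac{\mathrm d}{\mathrm dz}\cos(\pi\sqrt z)\Big|_{z=z_j}=\frac{(-1)^{j+1}\pi}{2j+1}.
\]
Therefore
\[
\cos\bigl(\pi\sqrt{\eta_j}\bigr)\sim\frac{(-1)^m\,2\pi s}{(m-1-j)!\,(m+j)!}.
\]
Multiplying over $j$ and using $\Delta(0)=1$ gives $c=(-2\pi)^m/(1!\,2!\cdots(2m-1)!)$.
\end{proof}

\section{The generalized Watson statistics}\label{sec:w}

Only \eqref{svd} and \eqref{M} have to be established afresh, now with the Fourier basis.

\subsection{The template functions}

Let $\bar\tau_1(t;x)=\tau_1(t;x)-\int_0^1\tau_1(t;u)\dd u$. For $m\ge2$, let $\bar\tau_m(t;\cdot)$ be the primitive of $\bar\tau_{m-1}(t;\cdot)$ with mean zero on $[0,1]$. The GW template is $\kappa=\bar\tau_m$.

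Put $\nu_k=2\pi\lceil k/2\rceil$. Put $\theta_k=\pi/2$ for odd $k$ and $\theta_k=0$ for even $k$, and define
\[
\phi_k(t)=\sqrt2\cos(\nu_kt-\theta_k),\qquad
f_k(x)=\sqrt2\cos\Bigl(\nu_kx-\theta_k-\frac{m\pi}2\Bigr),\qquad
\lambda_k=\nu_k^{2m}.
\]
Then $1,\phi_1,\phi_2,\dots$ is an orthonormal basis, and the $f_k$ are the $\phi_k$ up to sign and order.

The operations defining $\bar\tau_m$ act on $x$, so they commute with integration in $t$. We have
\begin{equation}\label{start}
\int_0^1\tau_1(t;x)\dd t=0,\qquad\int_0^1\tau_1(t;x)\phi_k(t)\dd t=\int_0^x\phi_k(t)\dd t .
\end{equation}
Hence $\kappa(\cdot\,;x)$ has mean zero, and its coefficient on $\phi_k$ is obtained by taking the mean-zero primitive of $\phi_k$ $m$ times. Each step divides by $\nu_k$ and shifts the phase by $\pi/2$. The coefficient is thus $f_k(x)/\sqrt{\lambda_k}$. This proves \eqref{svd}, with $M_k=O(k^{-m})$.

\subsection{KL expansion, covariance kernel and MGF}

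Let $b_r$ be the $r$-th Bernoulli polynomial divided by $r!$, so that $b_{r+1}$ is the mean-zero primitive of $b_r$. Integrating the Fourier series of $b_1(u)=u-\frac12$ gives the classical formula
\begin{equation}\label{bern}
\sum_{\ell\ge1}\frac{2\cos(2\pi\ell u)}{(2\pi\ell)^{2m}}=(-1)^{m-1}b_{2m}(u)\qquad(0\le u\le1).
\end{equation}
Next, let $\sigma_j=(2s)^{1/(2m)}e^{j\pi i/m}$ for $0\le j<m$. The $\sigma_j^2$ are the $m$-th roots of $2s$, so Euler's product for the sine gives
\begin{equation}\label{sine}
\prod_{\ell\ge1}\Bigl(1-\frac{2s}{(\rho\pi\ell)^{2m}}\Bigr)=\prod_{0\le j<m}\frac{\sin(\sigma_j/\rho)}{\sigma_j/\rho}\qquad(\rho>0).
\end{equation}

\begin{thm}\label{thm:w}
For the GW template, Theorem~\ref{thm:KL} holds with $J=[0,1]$ for all $m\ge1$. Moreover,
\[
K(x,y)=(-1)^{m-1}b_{2m}(|x-y|),\qquad
\E e^{sT}=\prod_{0\le j<m}\frac{\sigma_j/2}{\sin(\sigma_j/2)}\quad(\operatorname{Re}s<\lambda_1/2).
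\]
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:KL} applies, with two changes when $m=1$. In (i), $Z=B-\int_0^1B$, and we subtract from the series of Lemma~\ref{lm:IN} its mean over $[0,1]$. In (ii), $\sum_kM_k^2<\infty$, so Weierstrass's test suffices.

The terms $k=2\ell-1$ and $k=2\ell$ of the series for $K$ add up to $2\cos(2\pi\ell(x-y))/(2\pi\ell)^{2m}$, and \eqref{bern} gives the kernel. Each eigenvalue is double, so \eqref{mgf} and \eqref{sine} with $\rho=2$ give the MGF.
\end{proof}

\section{The generalized Cram\'er-von Mises statistics}\label{sec:cvm}

\subsection{The template functions}

Let $\tilde\tau_1=\tau_1$. For $m\ge2$, let $\tilde\tau_m(t;\cdot)$ be the primitive of $\tilde\tau_{m-1}(t;\cdot)$ that vanishes at $0$ if $m$ is odd, and has mean zero if $m$ is even. The GCvM template is $\kappa=\tilde\tau_m$. Define
\[
\phi_k(t)=\sqrt2\cos(\pi kt),\qquad
f_k(x)=\sqrt2\cos\Bigl(\pi kx-\frac{m\pi}2\Bigr),\qquad
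\lambda_k=(\pi k)^{2m}.
\]
Again $1,\phi_1,\phi_2,\dots$ is an orthonormal basis, and \eqref{start} holds. For odd $m$, $f_k=\pm\sqrt2\sin(\pi kx)$ vanishes at $0$. For even $m$, $f_k=\pm\phi_k$ has mean zero. So the $f_k$ are orthonormal, and $f_k/\sqrt{\lambda_k}$ obeys the same recursion in $m$ as $\tilde\tau_m$. As in Sec.~\ref{sec:w}, this proves \eqref{svd}, with $M_k=O(k^{-m})$.

\subsection{KL expansion, covariance kernel and MGF}

\begin{thm}\label{thm:cvm}
For the GCvM template, Theorem~\ref{thm:KL} holds with $J=[0,1]$ for all $m\ge1$. Moreover,
\begin{align*}
K(x,y)&=-2^{2m-1}\Bigl(b_{2m}\Bigl(\frac{x+y}2\Bigr)+(-1)^mb_{2m}\Bigl(\frac{|x-y|}2\Bigr)\Bigr),\\
\E e^{sT}&=\Bigl(\prod_{0\le j<m}\frac{\sigma_j}{\sin\sigma_j}\Bigr)^{1/2}\qquad(\operatorname{Re}s<\lambda_1/2).
\end{align*}
\end{thm}

\begin{proof}
The first assertion follows as in Theorem~\ref{thm:w}. For $m=1$ we have $Z=B$, and (i) is Lemma~\ref{lm:IN} itself. Since
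\[
f_k(x)f_k(y)=\cos(\pi k(x-y))+(-1)^m\cos(\pi k(x+y)),
\]
the kernel follows from \eqref{bern} at $u=|x-y|/2$ and $u=(x+y)/2$. The MGF follows from \eqref{mgf} and \eqref{sine} with $\rho=1$.
\end{proof}

\begin{rem}
The MGFs take the form printed in HK after substituting $\prod_j\sigma_j=\sqrt{2s}\,e^{(m-1)\pi i/2}$. HK also consider truncated templates, in which the first $2m-2$ terms (GW) or the first $m-1$ terms (GCvM) of \eqref{svd} are deleted. The proofs above apply unchanged. The same terms disappear from \eqref{main}, and the corresponding factors disappear from $\Delta$.
\end{rem}

\appendix

\section{Uniform expansion of the Brownian bridge}

The following lemma was used only for $m=1$. The proof relies on L\'evy's martingale theorem: if the $\sigma$-fields $\mathcal F_r$ increase, and $Y$ is integrable and measurable for the completion of $\sigma(\bigcup_r\mathcal F_r)$, then $\E(Y\mid\mathcal F_r)\to Y$ with probability $1$.

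\begin{lm}\label{lm:IN}
Let $1,\phi_1,\phi_2,\dots$ be an orthonormal basis of $L^2[0,1]$, and let $\xi_k=\int_0^1\phi_k\dd W$. With probability $1$, uniformly in $x\in[0,1]$,
\[
B(x)=\sum_{k\ge1}\xi_k\int_0^x\phi_k(t)\dd t .
\]
\end{lm}

\begin{proof}
Let $S_r$ be the $r$-th partial sum, and let $\mathcal F_r=\sigma(\xi_1,\dots,\xi_r)$. By \eqref{start} and the isometry of the Wiener integral, $S_r(x)\to B(x)$ in mean square. Hence $S_r(x)=\E(B(x)\mid\mathcal F_r)$, and $B$ is measurable for the completion of $\sigma(\xi_1,\xi_2,\dots)$.

For integers $q\ge1$, the variable $Y_q=\max_{|x-y|\le1/q}|B(x)-B(y)|$ is at most $4\max|W|$, so it is integrable. With probability $1$,
\[
|S_r(x)-S_r(y)|\le\E(Y_q\mid\mathcal F_r)\qquad(|x-y|\le1/q),
\]
first for rational $x,y$, and then for all $x,y$ by continuity. Comparing each $x$ with the nearest point $i/q$, we obtain
\[
\max_x|B(x)-S_r(x)|\le Y_q+\max_{0\le i\le q}|B(i/q)-S_r(i/q)|+\E(Y_q\mid\mathcal F_r).
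\]
By L\'evy's theorem, the right-hand side tends to $2Y_q$ with probability $1$ as $r\to\infty$. Finally $Y_q\to0$ as $q\to\infty$, because $B$ is continuous.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Ann. Math. Statist.} \textbf{23} 193--212.
\item Boggio, T. (1905). Sulle funzioni di Green d'ordine $m$. \emph{Rend. Circ. Mat. Palermo} \textbf{20} 97--135.
\item Durbin, J. and Knott, M. (1972). Components of Cram\'er-von Mises statistics. I. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{34} 290--307.
\item Foster, J., Lyons, T. and Oberhauser, H. (2020). An optimal polynomial approximation of Brownian motion. \emph{SIAM J. Numer. Anal.} \textbf{58}; arXiv:1904.06998.
\item Habermann, K. (2021). A semicircle law and decorrelation phenomena for iterated Kolmogorov loops. \emph{J. Lond. Math. Soc.} \textbf{103}; arXiv:1904.11484.
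\item Hwang, H.-K. and Kuriki, S. (2024). Integrated empirical measures and generalizations of classical goodness-of-fit statistics. arXiv:2404.06040.
\item It\^o, K. and Nisio, M. (1968). On the convergence of sums of independent Banach space valued random variables. \emph{Osaka J. Math.} \textbf{5} 35--48.
\item Kuriki, S. and Hwang, H.-K. (2013). Anderson-Darling type goodness-of-fit statistic based on a multifold integrated empirical distribution function. \emph{Proc. 59th ISI World Statistics Congress} 3773--3778.
\item Lachal, A. (2011). A class of bridges of iterated integrals of Brownian motion related to various boundary value problems involving the one-dimensional polyharmonic operator. \emph{Int. J. Stoch. Anal.} \textbf{2011}, Article 762486.
\item Nazarov, A. I. (2009). Exact $L_2$-small ball asymptotics of Gaussian processes and the spectrum of boundary-value problems. \emph{J. Theoret. Probab.} \textbf{22}; arXiv:0710.1408.
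\item Raket, L. L. (2026). Tying up loose ends: Boundary conditions for splines and Gaussian processes. arXiv:2612.37959.
\item Walsh, J. B. (1967). A note on uniform convergence of stochastic processes. \emph{Proc. Amer. Math. Soc.} \textbf{18} 129--132.
\item Watson, G. S. (1961). Goodness-of-fit tests on a circle. \emph{Biometrika} \textbf{48} 109--114.
\item Whittaker, E. T. and Watson, G. N. (1927). \emph{A Course of Modern Analysis}, 4th ed. Cambridge University Press.
\end{list}

\end{document}
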